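\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of boundary controllability for a degenerate wave equation with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boutaayamou, Fragnelli and Mugnai on the null controllability of $u_{tt}=a u_{xx}+b u_x$, where $a$ vanishes at the uncontrolled endpoint. A single identity is integrated between two characteristics, and its boundary terms are bounded by completing a square. The argument needs no smallness of the drift and gives the optimal threshold for the control time.
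\end{abstract}

\section{Introduction}

A string with mass density $\rho(x)$ and tension $\eta(x)$ vibrates according to $\rho u_{tt}=(\eta u_x)_x$, that is, $u_{tt}=au_{xx}+bu_x$ with $a=\eta/\rho$ and $b=\eta'/\rho$. A density that blows up at $x=0$ makes $a$ vanish there. Holding that end fixed and moving the other one leads to
\begin{equation}\label{wave}
\begin{cases}
u_{tt}-a(x)u_{xx}-b(x)u_x=0, & t>0,\ x\in(0,1),\\
u(t,0)=0,\quad u(t,1)=f(t), & t>0,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in(0,1).
\end{cases}
\end{equation}
The data $(u_0,u_1)$ lie in a weighted version $H\times V'$ of $L^2\times H^{-1}$, described in Section \ref{sec2}. We call \eqref{wave} \emph{null controllable in time $T$} if, for all such data, some $f\in L^2(0,T)$ gives $u(T)=u_t(T)=0$.

\begin{definition}
Let $a\in C^0[0,1]\cap C^1(0,1]$ vanish at $0$ and be positive elsewhere, and put $K=\sup_{(0,1]}x|a'|/a$. One calls $a$ \emph{weakly degenerate} (WD) if $0<K<1$, and \emph{strongly degenerate} (SD) if $1\le K<2$ and $a\in C^1[0,1]$.
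\end{definition}

Let $a$ be (WD) or (SD), let $b\in C^0[0,1]$ with $b/a\in L^1(0,1)$, and put
\[
\mu=\frac{\|b\|_{L^\infty}}{a(1)}\ \text{ if }K\le1,\qquad
\mu=\Big\|\frac{xb}{a}\Big\|_{L^\infty}\ \text{ if }K>1.
\]
The main theorem of Boutaayamou, Fragnelli and Mugnai \cite{BFM} states that \eqref{wave} is null controllable in time $T$ whenever
\begin{equation}\label{old}
K<2-2\mu\quad\text{and}\quad
T>T_0:=\frac{8}{2-K-2\mu}\max\Big\{1,\frac1{a(1)},\frac{K\max\eta}{a(1)\min\eta}\Big\},
\end{equation}
with $\eta$ as in \eqref{weights} below. We shall reach the same conclusion under the weaker condition
\[
T>2L,\qquad L:=\int_0^1\frac{dx}{\sqrt{a(x)}}.
\]

Let us place the result among earlier ones. For the equation $u_{tt}=(x^Ku_x)_x$, spectral methods were used by Gueye \cite{G}, with control at $0$, and by Zhang and Gao \cite{ZG}, with control at $1$. Allal, Moumni and Salhi \cite{AMS} recovered the sharp time $4/(2-K)$ by multipliers and a special Hardy inequality, allowing also a singular potential. The equation $u_{tt}=x^Ku_{xx}$, observed at $0$, is treated with Bessel functions in \cite{HKT}. General coefficients in divergence form were handled with multipliers by Alabau-Boussouira, Cannarsa and Leugering \cite{ACL}. Their scheme is adapted to \eqref{wave} in \cite{BFM}, and to \eqref{wave} with a singular potential in \cite{FMS}.

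The proof in \cite{BFM} integrates three multiplier identities over the rectangle $(0,T)\times(0,1)$. It needs a five-part lemma on limits at $x=0$, Hardy and Hardy--Poincar\'e inequalities, and a distinction between $K\le1$ and $K>1$. We replace the rectangle by a region bounded by two characteristics. On these curves, and at the degenerate end, the boundary term is a square minus a multiple of $y^2$, where $y$ is the solution of the adjoint problem. We discard the square and bound $y^2$ by the Cauchy--Schwarz inequality. As a result, the lemma on limits, both Hardy inequalities and the two cases all disappear, and no constant has to be tracked.

The ingredients have well-known sources. Lemma \ref{identity} is the classical multiplier identity \cite{K,L}, and the coefficient $K/2$ that we use in it is taken from \cite{BFM}, which follows \cite{ACL}. Integrating in $x$ between characteristics, with an exponential factor absorbing the variation of the coefficients, is the sidewise energy method for nondegenerate strings \cite{FZ,Z}. The appearance of a square in the flux of the dilation multiplier through a light cone is familiar from nonlinear wave equations \cite{SS}. The final duality step is the Hilbert Uniqueness Method of Lions \cite{L}, used as in \cite{BFM}. What we add is the combination of the multiplier with the characteristic region, together with the weight \eqref{choice} that makes the remaining error arbitrarily small. To our knowledge, the threshold $2L$ for general $a$ and the removal of the smallness condition on $b$ are also new.

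Section \ref{sec2} solves the homogeneous problem by separation of variables, Section \ref{sec3} contains the two boundary estimates, and Section \ref{sec4} deduces null controllability. No result from the papers above is used in the proofs.

\medskip
\noindent Notation: all functions are real, and $C$ is a positive constant, independent of the solution, whose value may change.

\section{Well posedness of the homogeneous problem}\label{sec2}

The following assumption is in force throughout. Its conditions on $a$ hold in both the (WD) and the (SD) case.

\begin{hypothesis}\label{hyp}
We have $a,b\in C^0[0,1]$, $a\in C^1(0,1]$, $a>0$ on $(0,1]$ and $b/a\in L^1(0,1)$. Moreover, $xa'\le Ka$ on $(0,1]$ for some $K\in(0,2)$.
\end{hypothesis}

Since $a/x^K$ is nonincreasing,
\begin{equation}\label{lower}
a(x)\ge a(1)x^K,
\end{equation}
so $x/a$ and $1/\sqrt a$ are integrable on $(0,1)$. Define
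\begin{equation}\label{weights}
\eta(x)=\exp\int_{1/2}^x\frac{b(s)}{a(s)}\,ds,\qquad \rho=\frac{\eta}{a}.
\end{equation}
Both functions are in $C^1(0,1]$, and $\eta$ is continuous and positive on $[0,1]$. The homogeneous problem can now be written
\begin{equation}\label{hom}
\rho y_{tt}=(\eta y_x)_x\ \text{ in }\R\times(0,1),\qquad y(t,0)=y(t,1)=0.
\end{equation}
Let $H=L^2((0,1);\rho\,dx)$, and let $V=H^1_0(0,1)$ with $\|v\|_V^2=\int_0^1\eta\,(v')^2dx$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
v(x)^2\le x\int_0^x v'(s)^2\,ds\qquad\text{for } v\in V.
\end{equation}

\begin{proposition}
The space $V$ is densely and compactly embedded in $H$.
\end{proposition}

\begin{proof}
By \eqref{CS}, $\rho v^2\le Cx\rho\,\|v\|_V^2$, and $x\rho$ is integrable. This gives the embedding, which is dense because $C_c^\infty(0,1)\subset V$. A weakly null sequence in $V$ is bounded and tends to $0$ pointwise, so it tends to $0$ in $H$ by dominated convergence.
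\end{proof}

Let $V'$ be the dual of $V$ with pivot space $H$, and $\langle\cdot,\cdot\rangle$ the duality pairing. Then $H$, $V$ and $V'$ are the spaces called $L^2_{1/\sigma}$, $H^1_{1/\sigma}$ and $H^{-1}_{1/\sigma}$ in \cite{BFM}, where $\sigma=1/\rho$.

By the spectral theorem for compact self-adjoint operators, there are an orthonormal basis $(\phi_n)$ of $H$ and numbers $\omega_n>0$ such that $(\phi_n/\omega_n)$ is an orthonormal basis of $V$ and $-(\eta\phi_n')'=\omega_n^2\rho\phi_n$ weakly. This equation implies $\phi_n\in C^2(0,1]$. The finite energy solutions of \eqref{hom} are the series
\begin{equation}\label{series}
y(t)=\sum_n\big(\alpha_n\cos\omega_nt+\beta_n\sin\omega_nt\big)\frac{\phi_n}{\omega_n},
\qquad (\alpha_n),(\beta_n)\in\ell^2.
\end{equation}
They belong to $C(\R;V)\cap C^1(\R;H)$. Writing
\[
e=\rho y_t^2+\eta y_x^2,
\]
we see from Parseval's identity that the energy
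\[
E_y=\frac12\int_0^1e(t,x)\,dx=\frac12\sum_n(\alpha_n^2+\beta_n^2)
\]
does not depend on $t$. These solutions form a Hilbert space $\cY$ with norm $\sqrt{2E_y}$, invariant under time translations. For each $s$, the map $U_sy=(y(s),y_t(s))$ is unitary from $\cY$ onto $V\times H$.

The \emph{finite sums} in \eqref{series} are dense in $\cY$. They are of class $C^2$ on $\R\times(0,1]$ and solve \eqref{hom} classically. In particular, by continuous dependence on the data, the elements of $\cY$ are the mild solutions of \cite{BFM}.

\section{Boundary estimates and observability}\label{sec3}

Both estimates of this section come from one pointwise identity.

\begin{lemma}\label{identity}
Let $y$ be a finite sum, $q\in C^1(0,1]$ and $c\in\R$. Put
\[
J=qe-c\eta yy_x,\qquad D=\rho y_t(2qy_x-cy).
\]
Then, on $\R\times(0,1]$,
\begin{equation}\label{id}
J_x=D_t+A\rho y_t^2+B\eta y_x^2,
\end{equation}
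where
\[
A=q'+q\,\frac{b-a'}{a}+c,\qquad B=q'-q\,\frac ba-c.
\]
Moreover, $J(t,1)=q(1)\eta(1)y_x^2(t,1)$.
\end{lemma}

\begin{proof}
Equation \eqref{hom} gives
\[
e_x=2(\rho y_ty_x)_t+\rho'y_t^2-\eta'y_x^2,\qquad
(\eta yy_x)_x=(\rho yy_t)_t-\rho y_t^2+\eta y_x^2.
\]
Insert these in $J_x=q'e+qe_x-c(\eta yy_x)_x$, and use $\eta'/\eta=b/a$ and $\rho'/\rho=(b-a')/a$. The last claim holds because $y=y_t=0$ at $x=1$.
\end{proof}

The upper bound involves only the nondegenerate part of the string.

\begin{theorem}\label{direct}
Assume Hypothesis \ref{hyp}. For every $T>0$, the map $y\mapsto y_x(\cdot,1)$ extends from finite sums to a bounded operator $\cY\to L^2(0,T)$.
\end{theorem}

\begin{proof}
Take $q=2x-1$ and $c=0$. Then $J(t,\frac12)=0$, while for $\frac12\le x\le1$ the functions $A,B$ are bounded and $|D|\le Ce$. Integrating \eqref{id} over $(0,T)\times(\frac12,1)$ gives $\int_0^Ty_x^2(t,1)\,dt\le C(1+T)E_y$.
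\end{proof}

We keep the notation $y_x(\cdot,1)$ for the extension. The lower bound is the core of the proof.

\begin{theorem}\label{obs}
Assume Hypothesis \ref{hyp} and let $T>2L$. Then
\[
E_y\le C\int_0^Ty_x^2(t,1)\,dt\qquad\text{for all }y\in\cY.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{direct} we may suppose that $y$ is a finite sum. By a time translation we may replace $(0,T)$ with $(-T/2,T/2)$.

\smallskip
\emph{Step 1: the weight.} For $\lambda>0$, apply Lemma \ref{identity} with
\begin{equation}\label{choice}
c=\frac K2,\qquad q=(x+\lambda x^2)\,w,\qquad w(x)=\exp\int_0^x\frac{|b(s)|}{a(s)}\,ds\ge1.
\end{equation}
Since $q'=(1+2\lambda x)w+q|b|/a$ and $qa'/a\le K(1+\lambda x)w$, we have
\[
A\ge\Big[\frac K2+(1-K)w\Big]+(2-K)\lambda x,\qquad B\ge1-\frac K2.
\]
Put $\gamma=(2-K)/4>0$. The bracket is continuous on $[0,1]$, does not depend on $\lambda$, and equals $2\gamma$ at $x=0$. It is therefore at least $\gamma$ near $0$ and bounded elsewhere. Hence $A,B\ge\gamma$ on $(0,1]$ for all large $\lambda$, and we consider only such $\lambda$.

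\smallskip
\emph{Step 2: the square.} Let $z_\pm=y_x\pm y_t/\sqrt a$. Since $\rho=\eta/a$,
\[
J\pm\sqrt a\,D=\eta\,\big(qz_\pm^2-cyz_\pm\big)\ge-\frac{c^2\eta y^2}{4q}.
\]
Using \eqref{CS}, $c<1$ and $q\ge x(1+\lambda x)$, and setting $C_0=\max\eta/\min\eta$, we get
\begin{equation}\label{square}
(J\pm\sqrt a\,D)(t,x)\ge-\frac{C_0}{1+\lambda x}\int_0^xe(t,s)\,ds\ge-\frac{2C_0E_y}{1+\lambda x}.
\end{equation}
Averaging over the two signs shows that $J$ satisfies the same bounds.

\smallskip
\emph{Step 3: integration between characteristics.} Let $\delta=T/2-L>0$ and
\[
h(x)=\delta+\int_0^x\frac{ds}{\sqrt{a(s)}},\qquad G(x)=\int_{-h(x)}^{h(x)}J(t,x)\,dt,
\]
so that $\delta\le h\le h(1)=T/2$ and $G\in C^1(0,1]$. By \eqref{id}, Step 1 and \eqref{square},
\begin{align*}
G'(x)&=\int_{-h(x)}^{h(x)}\big(A\rho y_t^2+B\eta y_x^2\big)\,dt
+\frac1{\sqrt{a(x)}}\sum_\pm\big(J\pm\sqrt a\,D\big)(\pm h(x),x)\\
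&\ge\gamma\int_{-\delta}^{\delta}e(t,x)\,dt-\frac{4C_0E_y}{(1+\lambda x)\sqrt{a(x)}}.
\end{align*}
The first bound in \eqref{square}, applied to $J$, gives
\[
G(\ve)\ge-C_0\int_{-T/2}^{T/2}\int_0^\ve e\,dx\,dt,
\]
and the right-hand side tends to $0$ with $\ve$. Integrating $G'$ over $(\ve,1)$ and letting $\ve\to0$, we obtain
\[
q(1)\eta(1)\int_{-T/2}^{T/2}y_x^2(t,1)\,dt=G(1)
\ge4\Big(\gamma\delta-C_0\int_0^1\frac{dx}{(1+\lambda x)\sqrt{a(x)}}\Big)E_y.
\]
The last integral tends to $0$ as $\lambda\to\infty$, by dominated convergence, whereas $\gamma$, $\delta$ and $C_0$ do not depend on $\lambda$. It remains to fix $\lambda$ large enough.
\end{proof}

\section{Null controllability}\label{sec4}

We use the same notion of solution as \cite{BFM}. Given $(u_0,u_1)\in H\times V'$ and $f\in L^2_{\rm loc}[0,\infty)$, set
\[
\ell_s(y)=\langle u_1,y(0)\rangle-(u_0,y_t(0))_H-\eta(1)\int_0^sf(t)\,y_x(t,1)\,dt,\qquad y\in\cY.
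\]

\begin{definition}
A \emph{solution by transposition} of \eqref{wave} is a function $u$ in $C([0,\infty);H)\cap C^1([0,\infty);V')$ such that
\begin{equation}\label{transp}
\langle u_t(s),y(s)\rangle-(u(s),y_t(s))_H=\ell_s(y)\qquad\text{for all }s\ge0,\ y\in\cY.
\end{equation}
\end{definition}

There is exactly one such solution, and we recall the standard argument. By Theorem \ref{direct}, $s\mapsto\ell_s$ is continuous with values in $\cY'$. The maps $U_s$ are unitary and strongly continuous in $s$. So \eqref{transp}, with an unknown $p(s)$ in place of $u_t(s)$, determines a unique pair $(u(s),p(s))\in H\times V'$, and this pair is continuous in $s$. The choice $y=\omega_n^{-1}\sin(\omega_n(s-t))\,\phi_n$ gives
\begin{align*}
(u(s),\phi_n)_H={}&(u_0,\phi_n)_H\cos\omega_ns+\langle u_1,\phi_n\rangle\frac{\sin\omega_ns}{\omega_n}\\
&-\eta(1)\phi_n'(1)\int_0^sf(t)\,\frac{\sin\omega_n(s-t)}{\omega_n}\,dt.
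\end{align*}
The choice $y=\cos(\omega_n(s-t))\,\phi_n$ shows that $\langle p(s),\phi_n\rangle$ is the derivative of this expression in $s$. Thus $u(s)=u_0+\int_0^sp(t)\,dt$ in $V'$, that is, $p=u_t$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $T>2L$. For every $(u_0,u_1)\in H\times V'$ there is $f\in L^2(0,T)$ such that the solution of \eqref{wave} satisfies $u(T)=u_t(T)=0$.
\end{theorem}

\begin{proof}
By Theorems \ref{direct} and \ref{obs},
\[
\Lambda(v,y)=\eta(1)\int_0^Tv_x(t,1)\,y_x(t,1)\,dt
\]
is an inner product on $\cY$ equivalent to the original one. The Riesz representation theorem provides $v\in\cY$ with $\Lambda(v,\cdot)=\ell_0$. Take $f=v_x(\cdot,1)$ on $(0,T)$ and $f=0$ afterwards. Then $\ell_T=\ell_0-\Lambda(v,\cdot)=0$. Since $U_T$ is onto, \eqref{transp} gives $u(T)=u_t(T)=0$.
\end{proof}

\begin{corollary}[the main theorem of \cite{BFM}]
Let $a$ be (WD) or (SD), let $b\in C^0[0,1]$ with $b/a\in L^1(0,1)$, and assume \eqref{old}. Then \eqref{wave} is null controllable in time $T$.
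\end{corollary}

\begin{proof}
Hypothesis \ref{hyp} holds, and by \eqref{lower}
\[
2L\le\frac{4}{(2-K)\sqrt{a(1)}}\le\frac{4}{2-K-2\mu}\max\Big\{1,\frac1{a(1)}\Big\}\le\frac{T_0}{2}<T.
\]
Hence Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Finite speed of propagation shows that $2L$ cannot be lowered. Let $T<2L$ and choose $0<x_0<x_1<1$ with $\int_{x_0}^{x_1}a^{-1/2}dx=T/2$. For $|t|\le T/2$, define $\xi(t)\in[x_0,x_1]$ by $\int_{x_0}^{\xi(t)}a^{-1/2}dx=|t|$. For a finite sum we have $e_t=2(\eta y_xy_t)_x$ and $2|\eta y_xy_t|\le\sqrt a\,e$, so $\int_{\xi(t)}^1e(t,x)\,dx$ is largest at $t=0$. The proof of Theorem \ref{direct}, carried out on $(x_1,1)$ with $q=x-x_1$, then gives
\[
\int_{-T/2}^{T/2}y_x^2(t,1)\,dt\le C\int_{x_0}^1e(0,x)\,dx,
\]
and this extends to $\cY$ by density. Taking nonzero data supported in $(0,x_0)$ and translating in time, we find $y\ne0$ with $y_x(\cdot,1)=0$ on $(0,T)$. By \eqref{transp}, no initial state with $\ell_0(y)\neq0$ can be brought to rest at time $T$. We make no claim about $T=2L$.
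\end{remark}

\end{document}
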